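# Fast Measure Synchronization without Chaos in a Double-Well Ultracold Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study measure synchronization (MS) of two bosonic species, with $N$ atoms each, in a double well. Recent simulations attribute fast MS with weak dependence on the initial state to quantum chaos. We prove that a stronger form of both properties holds in the integrable junction with equal, nonzero intra- and interspecies interactions. As $N\to\infty$, all product coherent states synchronize uniformly if and only if the averaging time satisfies $T/\sqrt N\to\infty$. Almost all of them synchronize on a time scale independent of $N$, with mean-square error $O(1/T)$ in the large-$N$ limit. The mean-square error stays small for all later times under weak static or time-dependent perturbations. At the chaotic couplings studied previously, an open set of states instead remains unsynchronized for a time exponential in $N$. Typical states of the integrable junction synchronize while their entanglement entropy is still of order one.

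## I. Introduction

Coupled oscillators usually synchronize because dissipation draws their trajectories together [1]. Hamiltonian flows have no attractors, but they admit a statistical substitute, which Hampton and Zanette named measure synchronization (MS). Two subsystems show MS when they spend the same fraction of time in each region of phase space [2].

The two-species bosonic Josephson junction is a standard setting for MS. For selected initial conditions, its mean-field MS transition has been traced to a separatrix crossing [3,4], and the quantum system shows a corresponding crossover [5]. The model also has a chaotic regime [6].

Le *et al.* recently connected these subjects [7]. With $N=40$ atoms per species, they found that MS sets in quickly at chaotic couplings for each of several coherent states, while the entanglement entropy approaches its random-state value. They concluded that chaos removes the need for careful state preparation and that strong entanglement facilitates MS.

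MS of regular orbits has been known since Ref. [2], but in the studies above it depends on the initial condition. To our knowledge, it has not been proved for any coupling that all coherent states synchronize, and the dependence of the required time on $N$ has not been determined.

This work settles both questions on the line of equal intra- and interspecies interactions. There the worst-case synchronization time is of order $\sqrt N$, and the typical time is of order one. At the chaotic couplings of Ref. [7], we prove that the worst-case time is at least exponential in $N$. Chaos is therefore neither necessary nor sufficient for initial-state-independent MS.

The special role of equal interactions is known [8], and eigenstate thermalization has been examined on this integrable line for three species [9]. We use time-averaged semiclassical measures, as in Refs. [10,11], and the known collapse of wave packets in integrable systems at times of order $\hbar^{-1/2}$ [12,13]. The new ingredients are a global monotonicity law for the relative rotation of the two spins and an exact ladder relation for their energy difference.

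Section II introduces the model, and Sec. III defines a synchronization distance and describes the invariant tori. Section IV proves the main results. Section V treats the chaotic regime and entanglement, and Sec. VI concludes. The longer estimates are in the appendices.

## II. Model

In the two-mode approximation each species is a spin of size $S=N/2$. In units of the tunneling amplitude, the Hamiltonian is [6,7]

$$
\hat H=\hat H_A+\hat H_B+\frac VS\hat S_{Az}\hat S_{Bz},\qquad 
\hat H_i=-\hat S_{ix}+\frac U{2S}\hat S_{iz}^2 .\tag{1}
$$

We write $\hat{\mathbf s}_i=\hat{\mathbf S}_i/S$. A point $p=(\mathbf s_A,\mathbf s_B)$ of $M=\mathbb S^2\times\mathbb S^2$, with $\mathbf s_i=(x_i,y_i,z_i)$, labels a product coherent state $|p\rangle$. The classical motion is

$$
\dot{\mathbf s}_i=\nabla_{\mathbf s_i}h\times\mathbf s_i,\qquad h=\sum_i\Big(-x_i+\frac U2z_i^2\Big)+Vz_Az_B .
$$

Its flow $\Phi_t$ preserves the normalized area measure $dp$. We denote the time derivative of a function $g$ along the flow by $\mathcal Lg$.

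Complex conjugation followed by a $\pi$ rotation about $z$ maps the evolution at $(U,V)$ to that at $(-U,-V)$. It acts as the same reflection on both spheres, so these two cases are equivalent for MS. On the line $V=U$ we may therefore take $U>0$. There

$$
\hat H=-\hat L_x+\frac U{2S}\hat L_z^2,\qquad \hat{\mathbf L}=\hat{\mathbf S}_A+\hat{\mathbf S}_B,\tag{2}
$$

and $\hat{\mathbf L}^2=\hat\jmath(\hat\jmath+1)$ is conserved. Constants $c,C>0$ may depend on the couplings, but never on $N$ or on time.

## III. Identifying Measure Synchronization

### A. Synchronization distance

For a function $g$ on $M$, define

$$
Q(g)=(N+1)^2\int g(p)\,|p\rangle\langle p|\,dp .
$$

Then $\langle Q(g)\rangle$ is the mean of $g$ in the Husimi distribution. An overbar denotes the time average over $[0,T]$. For an initial state $\Psi$ and a real function $f$ on one sphere, set

$$
\Delta_f(\Psi,T)=\overline{\langle Q(F)\rangle},\qquad F=f(\mathbf s_A)-f(\mathbf s_B),\qquad 
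\Delta=\sup_{\operatorname{Lip}f\le1}|\Delta_f| .\tag{3}
$$

Thus $\Delta$ is the Wasserstein distance between the time-averaged Husimi distributions of the two species.

The following identities of coherent-state quantization are standard [14,15]. Appendix A derives the form that we need.

**Lemma 1.** Let $g$ be smooth. Errors below are in operator norm.

(a) If $a$ is a polynomial and $\hat a$ results from substituting $\hat{\mathbf s}_i$ in any order, then $Q(g)\hat a=Q(ga)+O(\|g\|_{C^{\deg a}}/S)$.

(b) If $\hat H=S\,h(\hat{\mathbf s}_A,\hat{\mathbf s}_B)$ is symmetrically ordered and of degree at most two, then $i[\hat H,Q(g)]=Q(\mathcal Lg)+O(\|g\|_{C^2}/S)$.

By part (a), $\Delta\to0$ as $N\to\infty$ implies that all time-averaged normalized spin moments of the two species agree. This includes the subsystem energies compared in Refs. [5,7].

### B. Invariant tori

Let $V=U>0$, and put

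$$
\mathbf R=(X,Y,Z)=U(\mathbf s_A+\mathbf s_B),\qquad r=|\mathbf R|\le2U,\qquad E=Uh=-X+\tfrac12Z^2 .
$$

Both spins precess in the same field $\mathbf B=(-1,0,Z)$, so

$$
\dot X=-ZY,\qquad \dot Y=Z(X+1),\qquad \dot Z=-Y.\tag{4}
$$

The quantities $r$ and $E$ are conserved. For $0<r<2U$, the regular orbits of Eq. (4) form two families:

- For $|E|<r$ there is one closed orbit, which we call outer.
- For $r>1$ and $r<E<(1+r^2)/2$ there are two self-trapped closed orbits.

Every other nonempty level set consists of equilibria and orbits homoclinic to them.

The vector $\mathbf s_A-\mathbf s_B$ is perpendicular to $\mathbf R$. Let $\psi$ be its angle about $\mathbf R$, measured from $\mathbf e_x\times\mathbf R$. The mechanism of MS rests on the fact that *exchanging the species is the shift $\psi\to\psi+\pi$.*

Write $Y+iZ=\sqrt{r^2-X^2}\,e^{i\varphi}$. Resolving the angular velocity $\mathbf B$ along the Euler axes gives

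$$
\dot\varphi=-1-X\sin^2\varphi,\qquad \dot\psi=r\sin^2\varphi .\tag{5}
$$

Let $P(E,r)$ be the period of a regular orbit, and let $\Theta(E,r)\in(0,rP]$ be the advance of $\psi$ in one period.

Above each regular orbit lies an invariant torus. With $t$ the time since crossing a transversal section, smooth angles near this torus are

$$
\vartheta_1=\frac{2\pi t}P,\qquad \vartheta_2=\psi-\int_0^t\Big(\dot\psi-\frac\Theta P\Big)dt'.
$$

The mode $e^{i(k\vartheta_2+m\vartheta_1)}$ has frequency

$$
\Omega_{km}=(k\Theta+2\pi m)/P,\tag{6}
$$

and exchange multiplies it by $(-1)^k$. We call a torus *resonant* if $\Omega_{km}=0$ for some $m$ and some odd $k$.

**Lemma 2.** On all regular orbits, $P\ge c$ and

$$
|\partial_E\Theta|\ge c\,rP^5 .\tag{7}
$$

The proof is in Appendix B. For fixed $r$, the angle $\Theta$ is thus strictly monotone in $E$ on each family, and only countably many tori are resonant. The set $\mathcal E$ formed by the resonant tori and the antiparallel states ($r=0$) therefore has measure zero.

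## IV. Measure Synchronization at Equal Interactions

### A. Initial-state independence

Classical orbits in $\mathcal E$ need not synchronize. Quantum fluctuations remove all of these exceptions, at a sharply determined time scale.

**Theorem 1.** Let $V=U\ne0$, and let $T_N>0$ be any sequence of averaging times.

(a) As $N\to\infty$,

$$
\sup_{p\in M}\Delta(p,T_N)\to0\quad\Longleftrightarrow\quad T_N/\sqrt N\to\infty .
$$

(b) For every $p\notin\mathcal E$, the condition $T_N\to\infty$ suffices for $\Delta(p,T_N)\to0$.

No upper limit is placed on $T_N$. Necessity in (a) is proved in Appendix C. We prove sufficiency and (b) here.

*Step 1: limit measures.* Take $p_N\to p$ and $T_N\to\infty$, and let $\mu$ be a weak limit of the time-averaged Husimi distributions on $M$. By compactness, it suffices to show that every such $\mu$ is exchange symmetric.

The commuting conserved operators

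$$
\hat\xi_1=U\hat H/S-E(p_N),\qquad \hat\xi_2=U^2\hat{\mathbf L}^2/S^2-r(p_N)^2
$$

are polynomials in $\hat{\mathbf s}_i-\mathbf s_i(p_N)$ without constant term. Each such factor contributes $O(S^{-1/2})$ on $|p_N\rangle$, so

$$
\|\hat\xi_a|p_N\rangle\|=O(S^{-1/2}),\qquad \|\hat\xi_a\hat\xi_b|p_N\rangle\|=O(S^{-1}).\tag{8}
$$

By conservation and Lemma 1(a), $\mu$ is supported on the level set of $(E,r)$ through $p$. Averaging Lemma 1(b) over time gives $\int\mathcal Lg\,d\mu=0$, so $\mu$ is invariant under $\Phi_t$.

*Step 2: the case $p\notin\mathcal E$.* If $r=2U$, then $\mathbf s_A=\mathbf s_B$ on the support of $\mu$.

If $0<r<2U$ and the level set is not regular, Poincaré recurrence shows that $\mu$ is carried by the circles above the equilibria of Eq. (4). There $\mathbf B$ is constant, nonzero and parallel to $\mathbf R$. The spins rotate uniformly about $\mathbf R$, so $\mu$ is uniform on each circle and hence symmetric.

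On a regular torus, invariance forces every Fourier coefficient of $\mu$ with $\Omega_{km}\neq0$ to vanish. If the torus is not resonant, this includes all odd $k$. This proves (b).

*Step 3: a dephasing inequality.* From now on let $T=T_N$ with $T/\sqrt S\to\infty$. Suppose that

$$
[\hat H,\hat A]=\hat A\hat\Omega+\hat K,
$$

where $\hat\Omega$ is Hermitian and commutes with $\hat H$. For $\epsilon>0$, put $\hat G=(\hat\Omega+i\epsilon)^{-1}$. Then $\hat A=[\hat H,\hat A\hat G]+i\epsilon\hat A\hat G-\hat K\hat G$. The commutator is a time derivative, so

$$
\big|\overline{\langle\hat A\rangle}\big|\le\frac{2\|\hat A\|}{\epsilon T}+\|\hat A\|\,\|\epsilon\hat G|p_N\rangle\|+\sup_t\|\hat K\hat Ge^{-i\hat Ht}|p_N\rangle\| .\tag{9}
$$

Choose $\epsilon=\max\{(T\sqrt S)^{-1/2},S^{-3/4}\}$. Then $\epsilon T\to\infty$, $\epsilon S\to\infty$ and $\epsilon\sqrt S\to0$. For uniformly bounded $\hat A$, the first term tends to zero. The second does too, provided that in the state $|p_N\rangle$

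$$
\operatorname{Prob}\big(\sqrt S\,|\hat\Omega|\le\eta_N\big)\to0\quad\text{whenever }\eta_N\to0 .\tag{10}
$$

Indeed, $\|\epsilon\hat G|p_N\rangle\|^2$ is at most this probability plus $\epsilon^2S/\eta_N^2$, and we may take $\eta_N^2=\epsilon\sqrt S$.

*Step 4: resonant tori.* Let $k$ be odd, and let $\Omega=\Omega_{km}$ vanish on a torus in the level set of $p$. Let $u=\chi\,e^{i(k\vartheta_2+m\vartheta_1)}$, where $\chi$ is a smooth invariant cutoff equal to one near this torus. Then $\mathcal Lu=i\Omega u$.

Let $\hat\Omega$ be the first-order Taylor polynomial of $\Omega(E,r^2)$ at $p_N$, with the increments replaced by $\hat\xi_1,\hat\xi_2$. Taylor's formula and Lemma 1 give

$$
[\hat H,Q(u)]=Q(u)\hat\Omega+\sum_{a,b}Q(u_{ab})\hat\xi_a\hat\xi_b+O(S^{-1}),
$$

with uniformly smooth functions $u_{ab}$. The $\hat\xi_a$ commute with $\hat G$ and $\hat H$. By Eq. (8), the last term of Eq. (9) is therefore $O(1/\epsilon S)$.

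To verify Eq. (10), write $\hat\Omega=\Omega(p_N)+\hat\Lambda_1+\hat\Lambda_2$, where $\hat\Lambda_n$ is homogeneous of degree $n$ in $\hat{\mathbf s}_i-\mathbf s_i(p_N)$. For bounded $y$, the state $e^{iy\sqrt S\hat\Lambda_1}|p_N\rangle$ is coherent, with center within $O(S^{-1/2})$ of $p_N$. On such states $\hat\Lambda_2$ is $O(S^{-1})$. Duhamel's formula then gives

$$
\big\|\big(e^{iy\sqrt S(\hat\Lambda_1+\hat\Lambda_2)}-e^{iy\sqrt S\hat\Lambda_1}\big)|p_N\rangle\big\|=O(S^{-1/2}).
$$

The operator $\hat\Lambda_1$ is a sum of $2N$ independent single-atom variables. By the central limit theorem, $\sqrt S\,[\hat\Omega-\Omega(p_N)]$ converges in law to a Gaussian of variance $|\nabla\Omega(p)|^2/2$.

This variance is positive. The gradients of $E$ and $r^2$ are independent on a regular torus, and at resonance $\partial_E\Omega=k\,\partial_E\Theta/P\ne0$ by Lemma 2. Convergence to a continuous law is uniform over intervals, which gives Eq. (10). Thus $\int u\,d\mu=0$, and all odd Fourier coefficients of $\mu$ vanish.

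*Step 5: antiparallel spins.* If $r(p)=0$, then $\mu$ is supported on $\mathbf s_B=-\mathbf s_A$, where the flow is a rotation about $x$. The law of $\mathbf s_A$ is therefore axially symmetric. It remains to show that the odd moments of $x_A-x_B$ vanish.

Define

$$
\hat{\mathbf D}=\hat{\mathbf s}_A-\hat{\mathbf s}_B,\qquad 
\hat W=\frac{\hat H_A-\hat H_B}S=-\hat D_x+\frac U{2S}\hat D_z\hat L_z .
$$

The spin commutation relations give

$$
[\hat H,\hat W]=\frac{iU}{S^2}\big(\hat S_{Az}\hat S_{By}-\hat S_{Ay}\hat S_{Bz}\big)=-\frac U{4S}[\hat{\mathbf L}^2,\hat D_x].
$$

The vector operator $\hat{\mathbf D}$ is odd under exchange, which acts as $(-1)^{2S-j}$. It therefore changes $j$ by exactly $\pm1$, and so does $\hat W$. Let superscripts $\pm$ denote the raising and lowering parts. Their norms are at most that of the full operator. Taking the raising part of the last equation yields the exact relation

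$$
[\hat H,\hat W^+]=-\hat D_x^+\hat\nu,\qquad \hat\nu=\frac{U(\hat\jmath+1)}{2S}.\tag{11}
$$

Write $O(\hat\nu^n)$ for a uniformly bounded operator times $\hat\nu^n$. Since $|L_z|\le j$, we have $\hat W^\pm=-\hat D_x^\pm+O(\hat\nu)$. Moving $\hat\nu$ through $\hat W^\pm$ shifts it by $O(S^{-1})$. Hence a product $\hat A$ of a fixed number of factors $\hat W^\pm$, with net shift $k$, obeys

$$
[\hat H,\hat A]=k\hat A\hat\nu+O(\hat\nu^2)+O(S^{-1}).
$$

For odd $n$, the operator $-\hat D_x^n$ is a sum of such products up to $O(\hat\nu)$, and each product has odd $k$.

Apply Eq. (9) with $\hat\Omega=k\hat\nu$. Its last term is at most $C\|\hat\nu|p_N\rangle\|+C/\epsilon S$, which tends to zero because $r(p_N)\to0$.

For Eq. (10), choose a unit vector $\mathbf n$ perpendicular to both initial spins. Then $\mathbf n\cdot\hat{\mathbf L}$ is a sum of $2N$ independent fair variables $\pm1/2$, and

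$$
\operatorname{Prob}(j\le j_0)\le\operatorname{Prob}(|\mathbf n\cdot\hat{\mathbf L}|\le j_0)\le C(j_0+1)/\sqrt S .
$$

This proves Eq. (10). Thus $\overline{\langle\hat D_x^n\rangle}\to0$ for every odd $n$, and $\mu$ is symmetric. ∎

Equation (11) also gives a bound at finite $N$. Since $\hat D_x^+=-[\hat H,\hat W^+\hat\nu^{-1}]$ and $\|\hat W\|\le2+U/2$, every initial state, entangled or not, satisfies

$$
\big|\overline{\langle\hat s_{Ax}-\hat s_{Bx}\rangle}\big|\le\frac{(8+2U)N}{UT}.
$$

### B. Rate and robustness

Typical states synchronize much sooner than the worst ones, and they do not require exactly equal interactions. Consider

$$
\hat H(t)=\hat H_{V=U}+\delta\,S\,w_t(\hat{\mathbf s}_A,\hat{\mathbf s}_B),\qquad \delta\ge0.\tag{12}
$$

Here $w_t$ is any real, symmetrically ordered polynomial of degree at most two. Its coefficients are bounded by one and piecewise continuous in $t$. This covers $V\ne U$, unequal tunneling amplitudes or intraspecies interactions, a tilt, and arbitrary weak driving. The perturbation may break both integrability and exchange symmetry.

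**Theorem 2.** Let $U\neq0$. Draw $\Psi$ from any ensemble whose mean is the maximally mixed state, such as uniformly distributed coherent states or Fock states. For all $N$, $\delta$, $T>0$ and $f\in C^2$, the evolution (12) satisfies

$$
\mathbb E\,|\Delta_f(\Psi,T)|^2\le C\|f\|_{C^2}^2\Big[\frac1T+\Big(\delta+\frac1N\Big)^{\gamma}\Big],\tag{13}
$$

where $C$ depends only on $U$, and one may take $\gamma=1/96$.

The exponent $\gamma$ is not optimized. The term $1/T$ is the same rate that a mixing flow with integrable correlations gives for the variance of a time average.

*Proof.* Normalize $\|f\|_{C^2}=1$. We may assume $T\ge1$ and $\delta+1/N\le1$, since otherwise the claim is trivial.

Let $\Phi_t$ be the unperturbed flow, and put $A_\tau F=\tau^{-1}\int_0^\tau F\circ\Phi_t\,dt$. Appendix D proves two estimates. First, for all $\tau>0$,

$$
\|A_\tau F\|_{L^2}^2\le C/\tau .\tag{14}
$$

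Second, for $\tau\ge1$ there is a smooth invariant cutoff $0\le\chi\le1$ such that

$$
\|1-\chi\|^2_{L^2}\le C/\tau,\qquad \|\chi\,F\circ\Phi_t\|_{C^2}\le C\tau^{94}\quad(0\le t\le\tau).\tag{15}
$$

Define

$$
g=-\chi\int_0^\tau\Big(1-\frac t\tau\Big)F\circ\Phi_t\,dt=-\frac\chi\tau\int_0^\tau t\,A_tF\,dt .
$$

Integration by parts gives $F=\mathcal Lg+\rho$, where $\rho=\chi A_\tau F+(1-\chi)F$. By Eqs. (14) and (15),

$$
\|\rho\|_{L^2}\le C\tau^{-1/2},\qquad \|g\|_{L^2}\le C\tau^{1/2},\qquad \|g\|_{C^2}\le C\tau^{95}.
$$

Lemma 1(b) now yields, at every time,

$$
Q(F)=i[\hat H(t),Q(g)]+Q(\rho)+O\big((\delta+N^{-1})\tau^{95}\big).
$$

The expectation of the commutator term is $d\langle Q(g)\rangle/dt$.

The ensemble mean stays maximally mixed under any unitary evolution. Jensen's inequality therefore gives $\mathbb E|\langle Q(v)\rangle_t|^2\le\|v\|_{L^2}^2$ for every function $v$ and every $t$. Averaging over time, we obtain

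$$
\big(\mathbb E|\Delta_f|^2\big)^{1/2}\le C\Big[\frac{\sqrt\tau}T+\frac1{\sqrt\tau}+\Big(\delta+\frac1N\Big)\tau^{95}\Big].
$$

The choice $\tau=\min\{T,(\delta+1/N)^{-1/96}\}$ proves Eq. (13). ∎

## V. Comparison with the Quantum Chaotic Regime

### A. Initial-state dependence

The crossover to chaos in this model occurs for $V>U+1$ [6]. The deeply chaotic points of Ref. [7] are $(U,V)=(1,2.5)$ and $(0.8,2.4)$. The next result covers both points, as well as the whole region $V>U+1$, $U\ge0$.

**Theorem 3.** Suppose that $|V-U|>1$ and $(U+V)/(U-V)^3<1$. Put $z_0=\sqrt{1-(V-U)^{-2}}$. There are a nonempty open set $\mathcal O\subset M$ and a constant $c>0$ such that, for each $p\in\mathcal O$ and all sufficiently large $N$,

$$
\Delta(p,T)\ge z_0\qquad\text{for all }0<T\le e^{cN}.
$$

The proof is in Appendix E. The set $\mathcal O$ surrounds an antiferromagnetic fixed point identified in Ref. [6], where the two species favor opposite wells. At $(U,V)=(1,2.5)$, the bound is $z_0=\sqrt5/3$.

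At the couplings of Ref. [7], these states lie near the bottom of the spectrum and differ from those simulated there. Theorem 3 is thus consistent with those simulations. It rules out their extrapolation to arbitrary initial states.

### B. Entanglement and measure synchronization

Let $S_{\rm en}$ be the entanglement entropy between the species. For any $U,V$ and any initial state $|p\rangle$,

$$
S_{\rm en}(t)\le1+Ct\tag{16}
$$

uniformly in $N$. This is a simple version of the known relation between entanglement and collective excitations [16].

To derive it, follow the classical orbit and put

$$
n(t)=\sum_i\langle S-\mathbf s_i(t)\cdot\hat{\mathbf S}_i\rangle,\qquad \delta\hat{\mathbf S}_i=\hat{\mathbf S}_i-S\mathbf s_i(t).
$$

The part of $\hat H$ linear in $\delta\hat{\mathbf S}_i$ cancels the explicit time dependence in $\dot n$. The quadratic part contributes at most $CS^{-1}\sum_i\langle|\delta\hat{\mathbf S}_i|^2\rangle=2C(1+n)$. Since $n(0)=0$, it follows that $\ln(1+n)\le 2Ct$.

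The entropy $S_{\rm en}$ is at most the Shannon entropy of the observable $S-\mathbf s_A\cdot\hat{\mathbf S}_A$. Its values are nonnegative integers with mean at most $n$, so this entropy is at most $1+\ln(1+n)$. This proves Eq. (16).

Now let $V=U\ne0$ and $p\notin\mathcal E$, and fix a tolerance. By Theorem 1(b), there is a time $T_0$ such that $\Delta$ is below the tolerance for all $T\ge T_0$ and all large $N$. At time $T_0$ the entropy is at most $1+CT_0$. This is a vanishing fraction of the random-state value $\ln(N+1)-1/2$ [17], so near-maximal entanglement is not required for MS.

## VI. Conclusion

At equal intra- and interspecies interactions, species exchange is half a turn of a rotation that commutes with the dynamics. This structure makes every product coherent state synchronize. The worst-case time is of order $\sqrt N$, while the typical time is independent of $N$, and typical synchronization is stable for all times under weak perturbations. At the chaotic couplings previously proposed, some states remain unsynchronized for exponentially long times.

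These results concern time-averaged distributions and are mainly asymptotic. We have not evaluated the constants needed for a numerical comparison at $N=40$. Whether all but a small fraction of the states in the chaotic sea synchronize quickly remains unproved.

## Appendix A: Proof of Lemma 1

Let $\alpha$ label the six spin components. Let $\partial_\alpha$ be the derivative along the corresponding rotation, and $\nabla$ the gradient on $M$. The coherent-state projector $\Pi_p=|p\rangle\langle p|$ satisfies

$$
\{\hat S_\alpha,\Pi_p\}=2Ss_\alpha\Pi_p+\nabla s_\alpha\cdot\nabla\Pi_p .
$$

For spin $1/2$ this follows from the single-spin projector $(1+\mathbf s\cdot\boldsymbol\sigma)/2$. The general case follows by taking tensor powers.

Rotation covariance, integration by parts and $\nabla^2s_\alpha=-2s_\alpha$ give

$$
i[\hat S_\alpha,Q(g)]=Q(\partial_\alpha g),\qquad 
\{\hat S_\alpha,Q(g)\}=Q\big(2(S+1)s_\alpha g-\nabla s_\alpha\cdot\nabla g\big).
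$$

Since $\|Q(g)\|\le\sup|g|$, iteration proves (a). Part (b) follows from these formulas and the identity

$$
[\{\hat S_\alpha,\hat S_\beta\},Q]=\{\hat S_\alpha,[\hat S_\beta,Q]\}+\{\hat S_\beta,[\hat S_\alpha,Q]\}.
$$

## Appendix B: Proof of Lemma 2

We have $E=-X+\frac12(r^2-X^2)\sin^2\varphi$. Equations (4) and (5) then read $\dot\varphi=\partial_XE$, $\dot X=-\partial_\varphi E$ and $\dot\psi=\partial_rE$. Regular orbits avoid the poles $X=\pm r$, which are equilibria.

The variation of the action $I=\oint X\,d\varphi$ is

$$
\delta I=\oint(\partial_XE\,\delta X+\partial_\varphi E\,\delta\varphi)\,dt=P\,\delta E-\Theta\,\delta r .
$$

Hence $\partial_E\Theta=-\partial_rP$.

Put $q^2=(X+1)^2+Y^2=1+r^2-2E$ and $a_\pm=2(E-1\pm q)$. Then

$$
\dot Z^2=Y^2=r^2-E^2+(E-1)Z^2-\tfrac14Z^4=\tfrac14(a_+-Z^2)(Z^2-a_-).\tag{B1}
$$

Below, $\mathsf K(\lambda)=\int_0^{\pi/2}(1-\lambda\sin^2\beta)^{-1/2}d\beta$. We use $\partial_rq=r/q$ at fixed $E$.

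*Outer orbits.* Here $a_-<0<a_+$. Set $Z=\sqrt{a_+}\cos\beta$ and $\lambda=a_+/4q$. Then

$$
P=\int_0^{2\pi}\frac{2\,d\beta}{\sqrt{a_+\cos^2\beta-a_-}}=\frac{4\mathsf K(\lambda)}{\sqrt q},\qquad
-\partial_rP=\frac r{4q^{5/2}}\int_0^{2\pi}\frac{(1+\cos^2\beta)\,d\beta}{(1-\lambda\sin^2\beta)^{3/2}} .
$$

*Self-trapped orbits.* Set $X+1+iY=qe^{i\beta}$ and $\lambda=4q/a_+$. Then $\dot\beta=Z$ and $Z^2=2(E-1)+2q\cos\beta$. Differentiating and integrating by parts gives

$$
P=\int_0^{2\pi}\frac{d\beta}{|Z|}=\frac{4\mathsf K(\lambda)}{\sqrt{a_+}},\qquad
\partial_rP=\frac{3r}{a_+^{5/2}}\int_0^{2\pi}\frac{\sin^2\beta\,d\beta}{(1-\lambda\sin^2(\beta/2))^{5/2}} .
$$

In both cases $0<\lambda<1$. Restrict the last integral to distance $\sqrt{1-\lambda}$ from $\beta=\pi/2$ in the first case, and from $\beta=\pi$ in the second. This bounds it below by $c/(1-\lambda)$. Since $\mathsf K(\lambda)^5\le C/(1-\lambda)$, Eq. (7) follows. Finally, $q\le1+r$ and $a_+\le r^2$ give $P\ge c$.

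## Appendix C: Necessity of the Time Scale $\sqrt N$

Suppose that $T_N/\sqrt N$ does not tend to infinity. Pass to a subsequence on which $UT_N/2\sqrt S\to\kappa\in[0,\infty)$. Take $p=(\mathbf e_x,-\mathbf e_x)$, so that $\hat D_x|p\rangle=2|p\rangle$ and $\|\hat\nu^n|p\rangle\|=O(S^{-n/2})$.

Equation (11) gives $[\hat H,\hat W^+]=\hat W^+\hat\nu+O(\hat\nu^2)$. By Duhamel's formula,

$$
\langle\hat D_x\rangle_t=2\operatorname{Re}\langle p|\hat D_x^+e^{i\hat\nu t}|p\rangle+O(S^{-1/2}+t/S).
$$

In the standard basis quantized along $x$, the state and both operators $\hat D_x^+$ and $\hat\nu$ are real. The main term therefore equals

$$
\langle p|\hat D_x^+\cos\hat\nu t+\cos(\hat\nu t)\hat D_x^-|p\rangle=2\langle p|\cos\hat\nu t|p\rangle+O(t/S).
$$

The distribution of $j$ is given by the squared Clebsch–Gordan coefficient

$$
|\langle S,S;S,-S|j,0\rangle|^2=\frac{(2j+1)\,[(2S)!]^2}{(2S-j)!\,(2S+j+1)!}.
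$$

By Stirling's formula, $y=j/\sqrt S$ has limiting density $ye^{-y^2/2}$. Consequently,

$$
\overline{\langle\hat D_x\rangle}\to\frac2\kappa\int_0^\infty e^{-y^2/2}\sin\kappa y\,dy=\frac2\kappa e^{-\kappa^2/2}\int_0^\kappa e^{v^2/2}dv>0,
$$

with value $2$ at $\kappa=0$. Taking $f=x$ in Eq. (3) shows that $\Delta$ does not tend to zero.

## Appendix D: Estimates for Theorem 2

*Proof of Eq. (14).* The measure $dp$ is a constant multiple of $dr\,dX\,d\varphi\,d\psi=dr\,dE\,dt\,d\psi$.

Expand $F=\sum_kF_k$ in harmonics of $\psi$. Only odd $k$ occur, and $|F_k|\le C/|k|$. The flow commutes with shifts of $\psi$, so different $k$ remain orthogonal.

Let $d_k=\operatorname{dist}(k\Theta,2\pi\mathbb Z)$. Parseval's identity on each torus and Eq. (6) give

$$
\|A_\tau F\|_{L^2}^2\le C\int_0^{2U}dr\sum_{k\ \rm odd}\frac{I_k(r)}{k^2},\qquad 
I_k(r)=\int dE\,P\min\Big\{1,\frac{4P^2}{\tau^2d_k^2}\Big\},
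$$

where $I_k$ is summed over the orbit families.

Change variables from $E$ to $\Theta$. By Lemma 2, the new integrand is at most

$$
Cr^{-1}\min\{P^{-4},\,4P^{-2}\tau^{-2}d_k^{-2}\}.
$$

On $2\pi n\le\Theta<2\pi(n+1)$ we have $P\ge c(1+n)$, because $\Theta\le rP$ and $P\ge c$. Over such an interval, $\int\min\{a^2,b^2/d_k^2\}\,d\Theta\le Cab$, independently of $k$. Thus

$$
I_k(r)\le\frac C{r\tau}\sum_{n\ge0}(1+n)^{-3}\le\frac C{r\tau}.
$$

The terms with $|k|r>1/2$ therefore contribute at most $C/\tau$, since their sum of $k^{-2}$ is $O(r)$.

If $|k|r\le1/2$, then $r\le1/2$ and only outer orbits exist. Equation (5) gives $P\le4\pi$ and $2\pi r/3\le\Theta\le2\pi r$. Hence $d_k=|k|\Theta\ge2r$, and

$$
I_k(r)\le Cr\min\{1,(\tau r)^{-2}\}\le C/\tau .
$$

Summing over $k$ proves Eq. (14).

*Proof of Eq. (15).* The conserved quantity

$$
\Xi=r^2(4U^2-r^2)\,q^2\,(r^2-E^2)
$$

is a nonzero polynomial of degree ten in $\mathbf R$. Put $\eta=\tau^{-20}$ and $\chi=\chi_0(\Xi/\eta)$. Here $\chi_0$ is smooth, vanishes on $[-1,1]$, and equals one outside $[-2,2]$.

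For a fixed nonzero polynomial of degree $d$, the subset of a fixed ball where its modulus is at most $\eta$ has volume $O(\eta^{1/d})$ [18]. The density of $\mathbf R$ is proportional to $1/r$ and is square integrable. By Cauchy–Schwarz, the set $\{\chi\ne1\}$ has measure at most $C\eta^{1/20}=C/\tau$. This proves the first bound.

For the second, let $v_1,v_2$ be the Hamiltonian vector fields of $E$ and $r^2$. The field $v_2$ leaves $\mathbf R$ fixed and has squared length proportional to $r^2(4U^2-r^2)$. The component of $v_1$ perpendicular to $v_2$ has length at least $c|\dot{\mathbf R}|$. By Eqs. (4) and (B1),

$$
|\dot{\mathbf R}|^2=Y^2+q^2Z^2\ge c\,q^2|r^2-E^2|.
$$

The Gram determinant of $v_1,v_2$, which equals that of the two gradients, is thus at least $c|\Xi|$. On $|\Xi|\ge\eta$, the smallest singular value of $\mathcal D=d(E,r^2)$ is at least $\sigma=c\sqrt\eta$.

Let $\zeta(t)=D\Phi_t\zeta(0)$ with $|\zeta(0)|=1$. The vector $b=\mathcal D\zeta(t)$ is constant, and $v_1,v_2$ span the kernel of $\mathcal D$. We can therefore write

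$$
\zeta=\mathcal D^+b+\alpha_1v_1+\alpha_2v_2,
$$

where $\mathcal D^+$ is the pseudoinverse. The field $\mathcal D^+b$ has size $O(\sigma^{-1})$ and derivative $O(\sigma^{-2})$. The fields $v_a$ are invariant under the flow, so $\sum_a\dot\alpha_av_a$ is minus the Lie derivative of $\mathcal D^+b$. It follows that $\alpha_a(0)=O(\sigma^{-1})$ and $\dot\alpha_a=O(\sigma^{-3})$. For $0\le t\le\tau$ this gives

$$
\|D\Phi_t\|\le C\tau\sigma^{-3}\le C\tau^{31}.
$$

Write $\Phi_t$ as a composition of $O(\tau)$ maps of duration at most one. In the chain rule for its second derivative, each term contains three first derivatives of the flow and one bounded second derivative. Hence $\|D^2\Phi_t\|\le C\tau^{94}$. Together with $\|\chi\|_{C^n}\le C\tau^{20n}$ for $n=1,2$, this proves Eq. (15).

## Appendix E: Proof of Theorem 3

By the symmetry of Sec. II, we may assume $w=V-U>1$. The minimum of $h$ at fixed imbalances $\mathbf z=(z_A,z_B)$ is

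$$
K(\mathbf z)=\sum_i\Big(-\sqrt{1-z_i^2}+\frac U2z_i^2\Big)+Vz_Az_B .
$$

It has a critical point $\mathbf z_*=(z_0,-z_0)$. The Hessian eigenvalues there are $w^3-w$ and $w^3+U+V$, and both are positive by hypothesis.

Choose $\varrho>0$ so small that the disk $|\mathbf z-\mathbf z_*|\le3\varrho$ lies in $(-1,1)^2$ and satisfies two conditions. On this disk, $z_A-z_B\ge3z_0/2$. On the annulus $\varrho\le|\mathbf z-\mathbf z_*|\le3\varrho$, we have $K\ge K(\mathbf z_*)+3b$ for some $b>0$. Define

$$
\mathcal O=\{p:\ |\mathbf z-\mathbf z_*|<\varrho,\ \ h(p)<K(\mathbf z_*)+b\}.
$$

We use a discrete Agmon estimate [19]. In the Fock basis $m=(m_A,m_B)$, the off-diagonal elements of $\hat H$ are nearest-neighbor terms $-t_{mm'}$ with $0\le t_{mm'}\le S$. The inequality $2|\phi_m\phi_{m'}|\le|\phi_m|^2+|\phi_{m'}|^2$ gives

$$
\hat H\ge SK(m/S)-2\sqrt S .
$$

Let $\phi$ be a normalized eigenvector with eigenvalue $\varepsilon\le S[K(\mathbf z_*)+2b]$. Let $\theta_m$ be $\alpha S$ times the distance from $m/S$ to the complement of the annulus, where $0<\alpha\le1$. Put $g_m=e^{\theta_m}-1$. The eigenvalue equation implies

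$$
\langle g\phi|\hat H-\varepsilon|g\phi\rangle=\sum_{\langle mm'\rangle}t_{mm'}(g_m-g_{m'})^2\operatorname{Re}(\phi_m^*\phi_{m'}).
$$

The left side is at least $(bS-2\sqrt S)\|g\phi\|^2$, because $g$ is supported in the annulus. The right side is at most $C\alpha^2S(\|g\phi\|^2+1)$. For fixed small $\alpha$ and large $S$, we obtain $\|g\phi\|\le1$. Hence

$$
|\phi_m|\le Ce^{-\alpha\varrho S/2}\qquad\text{for }\ \tfrac32\varrho\le|m/S-\mathbf z_*|\le\tfrac52\varrho .
$$

Let $p\in\mathcal O$. By Chebyshev's inequality, $|p\rangle$ is within $O(N^{-1/2})$ in norm of its projection onto these low-energy eigenvectors. This error is constant in time.

There are at most $(N+1)^2$ such eigenvectors. The probability current of the projected state across the circle of radius $2\varrho$ is therefore bounded by a polynomial in $N$ times $e^{-\alpha\varrho S}$. The initial probability inside this circle is $1-o(1)$. It remains $1-o(1)$ for $t\le e^{cN}$, with $c=\alpha\varrho/4$.

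Throughout this interval, $\langle\hat s_{Az}-\hat s_{Bz}\rangle_t\ge3z_0/2-o(1)$. Taking $f=z$ in Eq. (3) completes the proof. ∎

## References

[1] A. Pikovsky, M. Rosenblum, and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge University Press, 2001).

[2] A. Hampton and D. H. Zanette, Phys. Rev. Lett. **83**, 2179 (1999).

[3] J. Tian, H. Qiu, G. Wang, Y. Chen, and L.-B. Fu, Phys. Rev. E **88**, 032906 (2013).

[4] T. Zhang, H. Fan, X. Wang, and H. Qiu, arXiv:2612.25826.

[5] H. Qiu, B. Juliá-Díaz, M. A. Garcia-March, and A. Polls, Phys. Rev. A **90**, 033603 (2014).

[6] D. Mondal, S. Sinha, S. Ray, J. Kroha, and S. Sinha, arXiv:2204.12422.

[7] X. Le, J. Peng, W. Zhang, and K. Zhang, *Quantum-Chaos-Assisted Measure Synchronization in a Double-Well Ultracold Bose Gas*, arXiv:2611.27256.

[8] M. C. Tichy, J. F. Sherson, and K. Mølmer, arXiv:1204.5896.

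[9] F. Di Menna, S. Ciuchi, and S. Paganelli, arXiv:2603.25829.

[10] F. Macià, arXiv:0712.1006.

[11] N. Anantharaman, C. Fermanian Kammerer, and F. Macià, arXiv:1403.6088.

[12] R. Schubert, R. O. Vallejos, and F. Toscano, arXiv:1112.4056.

[13] A. S. Trushechkin, arXiv:1607.07572.

[14] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[15] R. Gilmore, C. M. Bowden, and L. M. Narducci, Phys. Rev. A **12**, 1019 (1975).

[16] A. Lerose and S. Pappalardi, arXiv:2005.03670.

[17] D. N. Page, Phys. Rev. Lett. **71**, 1291 (1993).

[18] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).

[19] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
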